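\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\CP{\mathbb{C}P}
\def\Loc{\mathcal{A}}
\def\Or{\mathcal{O}}
\def\B{\mathrm{B}}
\def\pont{\mathfrak{p}}
\def\hq{\sslash\ZZ_2}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\BO}{BO}
\DeclareMathOperator{\BSO}{BSO}
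\DeclareMathOperator{\KU}{KU}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{On Realisability of Multiples of Homology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thom proved that every $k$-dimensional integral homology class of a closed oriented $(n+k)$-manifold is realised by a submanifold after multiplication by an integer depending only on $n$ and $k$. We determine how fast this integer must grow. In fixed codimension $n\ge3$, the least such integer is
\[
\exp\Bigl(\frac k2\Bigl(1+\frac12+\dots+\frac1{\lfloor n/2\rfloor}\Bigr)+o(k)\Bigr),
\]
and the exponent with which a given prime is needed has order $\log k$. The same statements hold for non-orientable manifolds and twisted integer coefficients. There the existence of a realisable multiple was an open question of Liu and of Grant, Jung and Schutte. The upper bounds come from exponent theorems for spheres and an obstruction theory for spaces of words. The lower bounds come from $K$-theory.
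\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1954 Thom showed that an integral homology class of a closed oriented manifold need not be realised by a submanifold. He also showed that the failure disappears after multiplication: for all $n$ and $k$ there is an integer $N\ge1$ such that $N$ times any $k$-dimensional class in any closed oriented $(n+k)$-manifold is realised \cite[Th\'eor\`emes II.25 and II.29]{Thom}. How large must $N$ be? Thom's argument builds on the finiteness theorems of Serre \cite{Serre}. It passes from one skeleton to the next and spends a new factor on each obstruction. The underlying statement about Euler and Chern classes has been revisited in \cite{GSW,Le}, and the first obstructions in fixed codimension are studied in \cite{BHK,CG}, but we know of no determination of the rate at which $N$ must grow with $k$.

More is known about the stable version, Steenrod's problem, where a class only has to be the continuous image of a fundamental class. The upper bound of Brumfiel and Buchstaber and the lower bound of Rozhdestvenskii (see \cite[Theorem~1]{Roz}) imply that the least multiplier for $k$-dimensional classes then has logarithm asymptotic to $\frac12k\log k$.

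For twisted coefficients even the existence of $N$ was left open. Grant, Jung and Schutte \cite{GJS} extended Thom's realisability criterion to this setting. Following a question of Zhenhua Liu about non-orientable manifolds, they ask whether every twisted class has a realisable non-zero multiple \cite[Question~6.8]{GJS}.

In this paper we show that it does, and we determine the asymptotic size of the least multiplier in every fixed codimension, with or without twisting.

\subsection{Main results}

Let $X$ be a closed connected smooth $(n+k)$-manifold and $\Loc$ a local system on $X$ with fibre $\ZZ$. As in \cite{GJS}, a class $\alpha\in H^n(X;\Loc)$ is \emph{realisable} if its Poincar\'e dual in $H_k(X;\Loc\otimes\Or_X)$ is the image of the twisted fundamental class of a closed embedded submanifold $M$ with $\Or_M\cong(\Loc\otimes\Or_X)|_M$.

An integer $N\ge1$ is a \emph{multiplier for $(n,k)$} if $N\alpha$ is realisable for all such $X$, $\Loc$ and $\alpha$. It is an \emph{oriented multiplier} if this holds whenever $X$ is oriented and $\Loc$ is constant. For $n=1,2$ every class is realisable \cite[Theorem~1.2]{GJS}. So we fix $n\ge3$ and put
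\[
m=\lfloor n/2\rfloor .
\]
The letter $C$ denotes positive constants depending only on $n$, and $\nu_p$ is the $p$-adic valuation.

\begin{theorem}\label{thm:main}
Multipliers for $(n,k)$ exist for every $k$. The least of them, $N(n,k)$, satisfies
\[
\lim_{k\to\infty}\frac{\log N(n,k)}{k}=\frac12\Bigl(1+\frac12+\dots+\frac1m\Bigr).
\]
The same formula holds for the least oriented multiplier.
\end{theorem}

Thus the growth is exponential, whereas in Steenrod's problem it is factorial. Theorem~\ref{thm:main} follows from estimates at each prime. The upper estimate is proved in Sections~\ref{sec:odd} and~\ref{sec:even} and holds for arbitrary complexes.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that for every $d\ge n$ there is an integer $N\ge1$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\nu_p(N)\le C\log d$ for every prime $p$.
\item $\nu_p(N)\le\min\{m,\lfloor d/(2p-2)\rfloor\}$ for every prime $p\ge Cd^{3/4}$.
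\item Let $X$ be a CW complex of dimension at most $d$, let $\xi$ be a real line bundle on $X$, and let $\alpha\in H^n(X;\Or_\xi)$. If $n$ is even, then $N\alpha$ is the twisted Euler class of a vector bundle of rank $n$. If $n$ is odd, then $N\alpha$ is the pullback of the twisted Thom class along a section of the fibrewise one-point compactification of $\underline\RR^{n-1}\oplus\xi$.
\end{enumerate}
In particular $N$ is a multiplier for $(n,d-n)$.
\end{theorem}

For $n$ odd and $\xi$ trivial, this is an effective form of Serre's theorem that a multiple of $\alpha$ is induced by a map $X\to S^n$. The lower estimate is proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that for $k\ge1$ every oriented multiplier $N$ for $(n,k)$ has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\nu_p(N)\ge\lfloor (n-1)/2\rfloor\log_pk-C$ for every prime $p$.
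\item If $1\le j\le m$, and $p\ge C$ is a prime with $2jp+C\sqrt p\le k$, then $p^j$ divides $N$.
\end{enumerate}
\end{theorem}

The main point of the upper estimate is to remove many obstructions with a single multiplication. In odd codimension, a bounded power of $p$ enlarges by a constant \emph{factor} the Postnikov range in which a map to $S^n$ exists. In even codimension we filter the James and bar constructions by word length, and factor one multiplication into many steps, each affecting a single letter. Each step removes an obstruction.

For the lower estimate we dominate a $d$-complex, stably and $p$-locally, by a closed manifold of dimension about $dp/(p-1)$, and then apply the integrality of the Chern character. In even codimension the last factor $p$ in Theorem~\ref{thm:lower}\,(ii) needs a further argument, which uses the self-intersection formula for an embedding. Section~\ref{sec:growth} deduces Theorem~\ref{thm:main}.

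\section{Preliminaries}\label{sec:prelims}

\subsection{Twisted classes and realisability}

Let $K=K(\ZZ,n)$, with fundamental class $\iota$. We model $K$ by a topological abelian group on which $\ZZ_2$ acts by negation, and write $L=K\hq$ for the homotopy orbits. If $\Loc$ is the local system classified by a map $X\to\B\ZZ_2$, then classes in $H^n(X;\Loc)$ correspond to homotopy classes of maps $X\to L$ over $\B\ZZ_2$. Multiplication by $N$ gives self-maps of $K$ and $L$, both denoted $[N]$.

By \cite[Theorem~1.1]{GJS}, a class on a closed manifold is realisable if and only if it is induced from the universal twisted Thom class by a map over $\B\ZZ_2$. The classes described in Theorem~\ref{thm:upper}\,(iii) are of this form. Concretely, they are realised by the zero set of a generic section. So the last sentence of Theorem~\ref{thm:upper} follows from (iii).

For a $\ZZ_2$-space $Z$ and a $\ZZ_2$-module $\pi$, we write $H^*_{\ZZ_2}(Z;\pi)$ for the cohomology of $Z\hq$ with local coefficients in $\pi$, and similarly for relative and reduced groups. If $p$ is odd and $\pi$ is an $\FF_p$-vector space, then
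\begin{equation}\label{eq:invariants}
H^*_{\ZZ_2}(Z,Z';\pi)=H^*(Z,Z';\pi)^{\ZZ_2}.
\end{equation}
Let $\ZZ^w$ be the sign module and $\tau$ the generator of $\ZZ_2$. For pointed $Z$, a class $\alpha\in\widetilde H^n_{\ZZ_2}(Z;\ZZ^w)$ has an underlying class $\tilde\alpha\in\widetilde H^n(Z;\ZZ)$. The map $\alpha\mapsto\tilde\alpha$ is injective if $Z$ is $(n-1)$-connected. There is a natural transfer $\tr$ in the other direction, with
\begin{equation}\label{eq:transfer}
\tr(\tilde\alpha)=2\alpha,\qquad \widetilde{\tr(x)}=x-\tau^*x .
\end{equation}

\subsection{Classical computations}

Throughout, $p$ is a prime and $q=2p-2$. We use three known results.

The first is the loop space form of the exponent theorems of James \cite{James57} and Toda \cite{Toda56}. Locally at $p$, the $p^2$-th power map of $\Omega^3S^{2i+1}$ factors through the looped double suspension $\Omega S^{2i-1}\to\Omega^3S^{2i+1}$. See \cite[\S5]{Cohen} for $p=2$, and \cite{CMN,Neis} for a stronger statement at odd primes. Iteration gives the following.

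\begin{theorem}\label{thm:exponent}
For odd $l$, the $p^{l-1}$-th power map of the identity component of $\Omega^lS^l_{(p)}$ is null-homotopic.
\end{theorem}

\begin{theorem}[{Toda \cite[Theorem~13.4]{Toda62}}]\label{thm:toda}
Let $p$ be odd, $i\ge1$ and $0<t<pq-2$. Then $\pi_{2i+1+t}(S^{2i+1})_{(p)}$ is $\ZZ/p$ if $t=jq-1$ with $1\le j<p$, or if $t=jq-2$ with $i<j<p$. Otherwise it is zero.
\end{theorem}

\begin{theorem}[Cartan \cite{Cartan}]\label{thm:cartan}
Let $p$ be odd and $l\ge3$. In degrees less than $pq$, the algebra $H^*(K(\ZZ,l);\FF_p)$ is free graded-commutative on the classes
\[
\iota,\qquad P^a\iota,\qquad \beta P^a\iota\qquad (1\le a\le (l-1)/2).
\]
In all degrees it is generated by Steenrod operations applied to $\iota$. Hence $[p]$ induces zero on $\widetilde H^*(K(\ZZ,l);\FF_p)$.
\end{theorem}

\begin{definition}\label{def:large}
Given $d\ge n$ and $p$, put
\[
\Lambda=\lfloor d/q\rfloor,\qquad R=2n(\Lambda+1)^3 .
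\]
We call $p$ \emph{large for $d$} if $q>2nR$ and $p\ge p_0$. Here $p_0\ge3$ depends only on $n$, and for even $n$ is chosen as in Lemma~\ref{lem:fibre}.
\end{definition}

For a suitable $C$, every prime $p\ge Cd^{3/4}$ is large for $d$. If $p$ is large for $d$, then $d<q(\Lambda+1)<pq-2$, so Theorems~\ref{thm:toda} and~\ref{thm:cartan} apply in all degrees up to $d$.

\subsection{Lifting one prime at a time}

Let $B$ be $K$ or $L$, and let $Z\to B$ be a fibration whose fibre $E$ is simply connected with finite homotopy groups. Let $Z[p,d]\to B$ be obtained by killing the homotopy groups of $E$ in degrees $\ge d$ and localising at $p$, both fibrewise. The obstructions to lifting a map $X\to B$ to $Z[p,d]$ lie in the groups $H^t(X;\pi_{t-1}(E)_{(p)})$ with $t\le d$. In particular, a map lifts as soon as its restriction to the $d$-skeleton does. Define
\[
e_p(Z,d)=\inf\{e\ge0 : [p^e]\colon B\to B \text{ lifts to } Z[p,d]\}.
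\]

\begin{lemma}\label{lem:primes}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $[N]$ lifts to $Z[p,d]$, then $e_p(Z,d)\le\nu_p(N)$.
\item Suppose every $e_p(Z,d)$ is finite, and let $N=\prod_pp^{e_p(Z,d)}$. Then $[N]\circ\alpha$ lifts to $Z$ for every map $\alpha\colon X\to B$ with $\dim X\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is prime to $p$, then $[u]$ induces an isomorphism on cohomology with coefficients in any local system of finite $p$-groups. By induction over the Moore--Postnikov tower, a pullback of $Z[p,d]$ to $B$ therefore has a section if and only if its further pullback along $[u]$ has one. This gives (i).

For (ii), the Postnikov section $P_{d-1}E$ is the product of its localisations, of which finitely many are non-trivial. So the corresponding Moore--Postnikov stage of $Z\to B$ is the fibre product over $B$ of the spaces $Z[p,d]$, and $[N]$ lifts to it. The map from $Z$ to this stage is $d$-connected.
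\end{proof}

\section{Odd codimension}\label{sec:odd}

In this section $n=2m+1$. We convert a degree one map $S^n\to K$ into a fibration. Its fibre is simply connected with finite homotopy groups, so the numbers $e_p(S^n,d)$ are defined.

\subsection{Enlarging the Postnikov range}

Let $\psi_j$ denote the self-map of degree $j$ of $S^n$, or of its localisation.

\begin{lemma}\label{lem:degree}
If $g$ is a pointed map from a suspension to $S^n$ or $S^n_{(p)}$, then $\psi_{2j}\circ g=j\cdot(\psi_2\circ g)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Since $n$ is odd, the Whitehead square of the identity of $S^n$ has order at most two. So there is a map $\mu\colon S^n\times S^n\to S^n$ of bidegree $(1,2)$. For maps $g',g$ out of a suspension we have $\mu\circ(g',g)=g'+\psi_2\circ g$. Also $\psi_{2j+2}\simeq\mu\circ(\psi_{2j},\id)$. The claim follows by induction on $j$.
\end{proof}

Fix $p$. Write $S=S^n_{(p)}$, and let $P_a$ be the Postnikov section of $S$ with homotopy groups in degrees $\le a$. Put $\delta=2p^{n-1}$, and let $\psi$ denote $\psi_\delta$ and the maps that it induces on the $P_a$. Theorem~\ref{thm:exponent} and Lemma~\ref{lem:degree} show that
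\begin{equation}\label{eq:kill}
\psi\circ g\simeq *\quad\text{for every } g\colon\Sigma^nA\to S \text{ with $A$ a connected complex.}
\end{equation}

\begin{lemma}\label{lem:window}
Let $a\ge2n$ and $b=\lfloor 3a/2\rfloor$. Every pointed map from an $a$-connected complex $A$ to $P_b$ becomes null-homotopic after composition with $\psi$.
\end{lemma}

\begin{proof}
We may assume that, apart from the base point, $A$ has cells only in dimensions $>a$. A map to $P_b$ is determined up to homotopy by its restriction to the $(b+1)$-skeleton, and this restriction lifts to $S$. Since $b\le2a-n$, the Freudenthal theorem shows that the $(b+1)$-skeleton is equivalent to the $n$-fold suspension of a connected complex. Now apply \eqref{eq:kill}.
\end{proof}

\begin{prop}\label{prop:doubling}
For $a\ge2n$ and $b=\lfloor3a/2\rfloor$, there is a map $P_a\to P_b$ inducing multiplication by $\delta^2$ on $\pi_n$.
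\end{prop}

\begin{proof}
Make $S\to P_a$ a fibration. Its fibre $F$ is $a$-connected. Let $u,v$ be the two projections of $W=S\times_{P_a}S$. Their double mapping cylinder is the fibrewise join of $S$ with itself. It maps to $P_a$ with homotopy fibre $F*F$, which is $(2a+2)$-connected. So every map from the double mapping cylinder to $P_b$ factors through $P_a$ up to homotopy. It therefore suffices to prove that $\psi^2u\simeq\psi^2v$ as maps $W\to P_b$.

The map $u$ is a fibration with fibre $F$ over the suspension $S$. Hence
\[
W/F\simeq S\wedge F_+\simeq S\vee(S\wedge F),
\]
and the map $W/F\to S$ induced by $u$ is the projection onto the first summand. By Lemma~\ref{lem:window}, the map $\psi v$ is null on $F$, so it factors through $W/F$. A second application of the lemma, to $S\wedge F$, gives $\psi^2v\simeq g\circ u$ for some $g\colon S\to P_b$. Restricting to the diagonal $S\subset W$ shows that $g\simeq\psi^2$.
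\end{proof}

\begin{prop}\label{prop:odd}
We have $e_p(S^n,d)\le C\log d$ for every $p$. If $p$ is large for $d$, then $e_p(S^n,d)\le\min\{m,\Lambda\}$.
\end{prop}

\begin{proof}
By \eqref{eq:kill}, $\psi$ annihilates $\pi_{a+1}(S)$ for $a\ge n$. By naturality of $k$-invariants, $\psi\colon P_a\to P_a$ therefore lifts to $P_{a+1}$. We use this $n$ times to pass from $P_n=K(\ZZ_{(p)},n)$ to $P_{2n}$, and then apply Proposition~\ref{prop:doubling} repeatedly. As $\lfloor3a/2\rfloor\ge4a/3$, we obtain a map $P_n\to P_d$ of degree $\delta^t$ with $t=n+2\lceil\log_{4/3}d\rceil$. So $[\delta^t]$ lifts to $S^n[p,d]$, and Lemma~\ref{lem:primes} gives $e_p(S^n,d)\le nt$.

Now let $p$ be large for $d$. By Theorem~\ref{thm:toda}, the obstructions lie in groups $H^t(K;\FF_p)$ with $n<t\le d$ and $t\equiv n$ or $n-1\pmod q$. Consider a non-zero monomial of degree at most $d$ in the generators of Theorem~\ref{thm:cartan}. Suppose it has $w\ge1$ factors, of which $\varepsilon$ involve $\beta$. At most one factor is $\iota$, because $n$ is odd, and there are at most $\Lambda$ other factors. Its degree is congruent to $n+(w-1)n+\varepsilon$ modulo $q$, and
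\[
0\le(w-1)n+\varepsilon\le(n+1)\Lambda<q-1 .
\]
So it can lie in an obstruction group only if $w=1$ and $\varepsilon=0$. It is then $P^a\iota$ with $1\le a\le\min\{m,\Lambda\}$. Thus at most $\min\{m,\Lambda\}$ obstruction groups are non-zero. An obstruction in any one of them is removed by precomposing the partial lift with $[p]$.
\end{proof}

\subsection{Twisted coefficients}

Let $V$ be the sum of $\RR^{n-1}$ with trivial action and the sign representation of $\ZZ_2$. Let $u_V\in\widetilde H^n_{\ZZ_2}(S^V;\ZZ^w)$ be its twisted Thom class. Let $\ZZ_2$ act on $S^n\times S^n$ by exchanging the factors, and let $x_1,x_2$ be the standard generators of $H^n(S^n\times S^n;\ZZ)$.

\begin{lemma}\label{lem:difference}
There are an integer $\kappa\ge1$, depending only on $n$, and a pointed equivariant map $\mu\colon S^n\times S^n\to S^V$ with $\mu^*u_V=\kappa\tr(x_1)$.
\end{lemma}

\begin{proof}
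Let $Q$ be the quotient of $S^n\times S^n$ by the diagonal. It is a $\ZZ_2$-CW complex of dimension $2n$, free away from the base point. Choose a cellular $n$-cocycle $z$ on $Q$ whose class pulls back to $x_1-x_2$. Then $z-\tau^*z$ is an equivariant cocycle with values in $\pi_n(S^V)=\ZZ^w$. It defines a pointed equivariant map from the $(n+1)$-skeleton of $Q$ to $S^V$.

Using a trivial coordinate of $V$, we get equivariant self-maps of $S^V$ of every degree. By Lemma~\ref{lem:degree}, one of positive degree annihilates the finite groups $\pi_i(S^n)$ for $n<i<2n$. After composing with it, we can extend over the next skeleton, since the cells are free. Repeating this gives $\mu$ such that the underlying class of $\mu^*u_V$ is $\kappa(x_1-x_2)$ with $\kappa\ge1$. Since $S^n\times S^n$ is $(n-1)$-connected, \eqref{eq:transfer} gives the claim.
\end{proof}

\begin{prop}\label{prop:oddtwisted}
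Let $N=2\kappa\prod_pp^{e_p(S^n,d)}$. Let $Z$ be a pointed $\ZZ_2$-CW complex of dimension at most $d$, and let $\alpha\in\widetilde H^n_{\ZZ_2}(Z;\ZZ^w)$. Then there is a pointed equivariant map $g\colon Z\to S^V$ with $g^*u_V=N\alpha$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:primes} there is a pointed map $f\colon Z\to S^n$, not necessarily equivariant, which pulls the generator back to $(N/2\kappa)\tilde\alpha$. The map $g=\mu\circ(f,f\circ\tau)$ is equivariant, and $g^*u_V=\kappa\tr\bigl((N/2\kappa)\tilde\alpha\bigr)=N\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for odd $n$]
Take $N$ as in Proposition~\ref{prop:oddtwisted}. Parts (i) and (ii) follow from Proposition~\ref{prop:odd}, after enlarging $C$ to account for $2\kappa$. For (iii), let $\widetilde X$ be the double cover of $X$ determined by $\xi$, and take $Z=\widetilde X_+$. An equivariant map $\widetilde X\to S^V$ is a section of the required sphere bundle.
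\end{proof}

\section{Even codimension}\label{sec:even}

In this section $n=2m\ge4$.

\subsection{The twisted Euler class as a fibration}

Let $Y$ be the homotopy fibre of the map
\[
(\pont_1,\dots,\pont_{m-1})\colon\BO(n)\longrightarrow\prod_{i=1}^{m-1}K(\ZZ,4i)
\]
given by the Pontryagin classes. The twisted Euler class defines a map $Y\to L$ over $\B\ZZ_2$, which we make into a fibration. Its fibre $F$ is also the homotopy fibre of
\[
\BSO(n)\longrightarrow K\times\prod_{i=1}^{m-1}K(\ZZ,4i).
\]
This map is a rational equivalence with $3$-connected target. So $F$ is simply connected with finite homotopy groups.

\begin{lemma}\label{lem:fibre}
There are integers $e$ and $p_0$, depending only on $n$, such that the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item The zero section $\B\ZZ_2\to L$ lifts to $Y$.
\item For every prime $p$, the groups $\pi_*(F)_{(p)}$ are annihilated by $p^e$.
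\item Let $p$ be large for $d$, let $t\le d$, and suppose that $\pi_{t-1}(F)_{(p)}\ne0$. Then this group is an $\FF_p$-vector space, and
\[
t=jq+s\quad\text{with}\quad 1\le j\le\Lambda,\quad 3\le s\le2n-4 .
\]
If moreover $j\le m$, then $s\ne n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_1$ be the universal line bundle. The bundle $\underline\RR^{n-1}\oplus\gamma_1$ has vanishing Pontryagin classes and vanishing twisted Euler class, which gives (i).

For $i>2n$ we have $\pi_i(F)\cong\pi_{i-1}(\SO(n))$. The group $\SO(n)$ is an iterated fibration of the spheres $S^1,\dots,S^{n-1}$. Theorem~\ref{thm:exponent} bounds the $p$-torsion exponents of the odd spheres. The $p$-local exact sequences $\pi_{i-1}(S^{2l-1})\to\pi_i(S^{2l})\to\pi_i(S^{4l-1})$ of James and Serre then bound those of the even spheres. The remaining homotopy groups of $F$ are finite, and finite in number. This gives (ii).

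Choose $p_0>n$ so that $\pi_i(F)$ has no $p$-torsion for $i\le2n$ and $p\ge p_0$. For such $p$, the localisation of $\SO(n)$ is the product of $S^3,S^7,\dots,S^{2n-5}$ and $S^{n-1}$ \cite{Serre}. By Theorem~\ref{thm:toda}, a factor $S^l$ contributes a copy of $\ZZ/p$ to $\pi_{t-1}(F)$ when $t=jq+l+1$, and when $t=jq+l$ with $j>(l-1)/2$. Since $l$ is odd, $s=n+1$ can only occur in the second way, with $j>m$.
\end{proof}

\subsection{Changing one letter at a time}

The next lemma will be applied to two spaces of words. In both cases $j$ is the length of a word, and passing from $W^\ell$ to $W^{\ell-1}$ restricts the choice of the $\ell$-th letter.

Let $r\ge1$, and let $W^0\subset W^1\subset\dots\subset W^r$ be a chain of $\ZZ_2$-CW complexes and subcomplexes. Let $W^r_0\subset W^r_1\subset\cdots$ be a filtration of $W^r$ by invariant subcomplexes, such that all cells outside $W^r_j$ have dimension greater than $j$. Put $W^\ell_j=W^\ell\cap W^r_j$.

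\begin{lemma}\label{lem:letters}
Let $Z\to W^r\hq$ be a fibration. Assume that its fibre $E$ is simply connected and has finitely many non-zero homotopy groups, and that the local systems $\pi_iE$ are pulled back from $\B\ZZ_2$. For $j>r$ put
\[
G^\ell(t,j)=H^t_{\ZZ_2}(W^\ell_j,W^\ell_{j-1};\pi_{t-1}E).
\]
Suppose that
\begin{enumerate}[label=\upshape(\alph*)]
\item $Z$ has a section over $W^r_r\hq$;
\item all restriction maps $G^\ell(t,j)\to G^{\ell-1}(t,j)$ are zero;
\item there are at most $r$ pairs $(t,j)$ for which some $G^\ell(t,j)$ is non-zero.
\end{enumerate}
Then $Z$ has a section over $W^0\hq$.
\end{lemma}

\begin{proof}
Call the pairs in (c) exceptional. We climb the Moore--Postnikov tower of $Z$, starting with $\ell=r$ and decreasing $\ell$ when necessary. Suppose that we have a section over $W^\ell\hq$ of the stage with homotopy groups $\pi_iE$, $i\le t-2$, agreeing over $W^\ell_r\hq$ with the section in (a). The obstruction to lifting it to the next stage, relative to $W^\ell_r\hq$, is a class
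\[
o\in H^t_{\ZZ_2}(W^\ell,W^\ell_r;\pi_{t-1}E).
\]
Assume that $o$ vanishes on the pair $(W^\ell_{j-1},W^\ell_r)$, as it does for $j=r+1$. Then its restriction to $(W^\ell_j,W^\ell_r)$ comes from $G^\ell(t,j)$. If $(t,j)$ is not exceptional, this restriction is zero. If $(t,j)$ is exceptional, it becomes zero by (b) when we replace $\ell$ by $\ell-1$. We continue with $j+1$. Once $j\ge t$, the whole class $o$ has become zero, and we pass to the next stage.

Each exceptional pair is met at most once, so $\ell$ is decreased at most $r$ times.
\end{proof}

\subsection{The James construction}

Let $A=S^n\vee S^n$, with $\ZZ_2$ exchanging the summands. Let $J(A)$ be its James construction \cite{James55}, filtered by the subspaces $J_j(A)$ of words of length at most $j$. The quotient $J_j(A)/J_{j-1}(A)=A^{\wedge j}$ is a wedge of $jn$-spheres, permuted freely for $j\ge1$. In particular
\[
\widetilde H^n_{\ZZ_2}(J(A);\ZZ^w)\cong\widetilde H^n_{\ZZ_2}(A;\ZZ^w)\cong\ZZ .
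\]
Let $a\colon J(A)\hq\to L$ represent a generator.

\begin{prop}\label{prop:james}
Let $s=1+\lceil\log_2d\rceil$. For every prime $p$, the map $[p^{es}]\circ a$ lifts to $Y[p,d]$.
\end{prop}

\begin{proof}
Let $\rho\colon A\to A$ be the equivariant map of degree $p^e$ on each sphere, so that $J(\rho)^*a=p^ea$. Let $Z$ be any pullback of $Y[p,d]$ to $J(A)\hq$. We claim that if $Z$ has a section over $J_r(A)\hq$, with $r\ge1$, then $J(\rho)^*Z$ has a section over $J_{2r}(A)\hq$.

Replace $\rho$ by the inclusion $A'\subset A''$ of its source into its reduced mapping cylinder. For $0\le\ell\le r$, let $W^\ell\subset J_{2r}(A'')$ consist of the reduced words whose letters after the $\ell$-th all lie in $A'$. Deleting a letter moves the later ones to the left, so $W^\ell$ is a subcomplex. Filter it by word length. Then
\[
W^0=J_{2r}(A'),\qquad W^r_r=J_r(A''),
\]
and for $r<j\le2r$ we have
\[
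W^\ell_j/W^\ell_{j-1}=(A'')^{\wedge\ell}\wedge(A')^{\wedge(j-\ell)}\simeq A^{\wedge j}.
\]
So $G^\ell(t,j)$ vanishes unless $t=jn$ and $r<j\le2r$, which leaves $r$ pairs. On these quotients the inclusion $W^{\ell-1}\subset W^\ell$ applies $\rho$ to one smash factor. It therefore induces multiplication by $p^e$, which is zero by Lemma~\ref{lem:fibre}\,(ii). The claim follows from Lemma~\ref{lem:letters}.

By Lemma~\ref{lem:fibre}\,(i), $a^*Y[p,d]$ has a section over $J_0(A)\hq=\B\ZZ_2$. The only obstruction to extending it over $J_1(A)\hq$ lies in $\pi_{n-1}(F)_{(p)}$, and it is killed by pulling back along $J(\rho)$. Applying the claim $s-1$ times, we obtain a section of the pullback along $p^{es}a$ over $J_r(A)\hq$ for some $r\ge d$. There are no further obstructions.
\end{proof}

\begin{prop}\label{prop:evensmall}
We have $e_p(Y,d)\le C\log d$ for every prime $p$.
\end{prop}

\begin{proof}
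Let $X$ be the $d$-skeleton of $L$, let $\widetilde X$ be its double cover, and let $\alpha$ be its tautological class. Let $V$ be the sum of the trivial representation $\RR^{n-1}$ and the sign representation. Apply Propositions~\ref{prop:odd} and~\ref{prop:oddtwisted} in the odd degree $n+1$ to the suspension of $\alpha$. We obtain an equivariant map $\Sigma\widetilde X_+\to\Sigma S^V$ which pulls the Thom class back to the suspension of $N_1\alpha$, where $\nu_p(N_1)\le C\log d$ for all $p$.

Collapsing the fixed sphere gives an equivariant map $S^V\to A$. It pulls $a$ back to $\pm2u_V$, as one sees on underlying classes. Compose with its suspension and take the adjoint $\widetilde X\to\Omega\Sigma A$. The spaces $\Omega\Sigma A$ and $J(A)$ are naturally weakly equivalent. On homotopy orbits we therefore get a map $X\to J(A)\hq$ which pulls $a$ back to $\pm2N_1\alpha$, and we choose the generator $a$ so that the sign is positive.

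By Proposition~\ref{prop:james}, $[2N_1p^{es}]$ lifts to $Y[p,d]$ over $X$, hence over $L$. Now apply Lemma~\ref{lem:primes}\,(i).
\end{proof}

\subsection{The bar construction}

In this subsection $p$ is large for $d$. We call $t\le d$ an \emph{obstruction degree} if $\pi_{t-1}(F)_{(p)}\ne0$. The obstruction degrees $t=jq+s$ with a given $j$, as in Lemma~\ref{lem:fibre}\,(iii), form the \emph{$j$-th cluster}. We call $t$ \emph{linear} if $t=jq+n$ with $1\le j\le m-1$.

\begin{construction}\label{con:bar}
Let $T$ be the realisation of the reduced free simplicial abelian group on $\Delta^{n-1}/\partial\Delta^{n-1}$. It is a $K(\ZZ,n-1)$, and multiplication by $p$ maps it isomorphically onto a subgroup and subcomplex $pT$. As a model for $K$ we take the bar construction $BT$ of \cite{Milgram}. A point of $BT$ is a word $(t_1,\dots,t_j)$ in non-zero elements of $T$, together with a point of the open $j$-simplex. Let $B_j$ be the subspace of words of length at most $j$.

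For $0\le\ell\le R$, let $W^\ell\subset BT$ consist of the words with $t_i\in pT$ for all $i>\ell$. The attaching maps of $BT$ delete letters or add adjacent ones. A letter in position $>\ell$ of the resulting word is a sum of letters in positions $>\ell$ of the original word. So $W^\ell$ is a $\ZZ_2$-invariant subcomplex. The inclusion $W^0=B(pT)\subset BT$ is a model for $[p]$. Filtering by word length, we have $W^R_R=B_R$ and
\begin{equation}\label{eq:barquotient}
W^\ell_j/W^\ell_{j-1}=\Sigma^jT^{\wedge\ell}\wedge(pT)^{\wedge(j-\ell)}\cong\Sigma^jT^{\wedge j}\qquad(j\ge\ell).
\end{equation}
\end{construction}

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item There are at most $R$ pairs $(t,j)$ such that $t$ is an obstruction degree and $\widetilde H^t(\Sigma^jT^{\wedge j};\FF_p)\ne0$.
\item If $t$ is an obstruction degree which is not linear, then $H^t(B_R;\FF_p)=0$.
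\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cartan}, $\widetilde H^t(\Sigma^jT^{\wedge j};\FF_p)$ has a basis of suspended tensor products of $j$ non-constant monomials in $\iota$, $P^i\iota$ and $\beta P^i\iota$, where $1\le i\le m-1$ and $\iota$ now has the odd degree $n-1$. Suppose that such a basis element has $w$ factors altogether, of which $\varepsilon$ involve $\beta$. At most $j$ factors equal $\iota$, and at most $\Lambda$ do not. So $j\le w\le j+\Lambda$, and
\[
t=jn+b+aq,\qquad b=(w-j)(n-1)+\varepsilon\in[0,n\Lambda],\qquad 0\le a\le\Lambda .
\]
For given $t$ and $a$ this leaves at most $\Lambda+1$ values of $j$. There are at most $2n\Lambda$ obstruction degrees, so there are at most $2n\Lambda(\Lambda+1)^2\le R$ pairs. This proves (i).

For (ii), let $1\le j\le R$. Then $jn+b\le2nR<q$. If $t$ is an obstruction degree, Lemma~\ref{lem:fibre}\,(iii) gives $a\ge1$ and $jn+b\le2n-4$. This forces $j=w=1$. The basis element is then the suspension of $P^a\iota$ or $\beta P^a\iota$, with $a\le m-1$. In the first case $t$ is linear. In the second $t=aq+n+1$, which is not an obstruction degree. So in the degrees in question, all filtration quotients of $B_R$ have zero cohomology.
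\end{proof}

\begin{lemma}\label{lem:onep}
Let $Z\to L$ be a fibration with simply connected fibre $E$. Suppose that the groups $\pi_{t-1}E$ are finite $\FF_p$-vector spaces and vanish unless $t$ is an obstruction degree. Then $[p]$ lifts to $Z$ in each of the following cases:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\pi_{t-1}E=0$ for every linear $t$;
\item all $t$ with $\pi_{t-1}E\ne0$ lie in one cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We apply Lemma~\ref{lem:letters} to Construction~\ref{con:bar}, with $r=R$. In view of \eqref{eq:invariants}, Lemma~\ref{lem:count}\,(ii) gives condition (a), and Lemma~\ref{lem:count}\,(i) gives condition (c). On the quotients \eqref{eq:barquotient}, the inclusion $W^{\ell-1}\subset W^\ell$ is $[p]$ on one smash factor. It is zero on reduced mod $p$ cohomology by Theorem~\ref{thm:cartan} and the K\"unneth theorem, which gives (b).

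(ii) Let the cluster be the $j$-th, and put $a=jq$ and $i_0=a+n-1$. The homotopy groups of $E$ lie in degrees from $a+2$ to $a+2n-5$. We claim that
\begin{equation}\label{eq:split}
Z\simeq Z'\times_LZ'',
\end{equation}
where the fibre of $Z''$ is $K(\pi_{i_0}E,i_0)$ and the fibre of $Z'$ has the other homotopy groups of $E$. Granting this, $[p]$ lifts to $Z'$ by (i). It lifts to $Z''$ because it annihilates the $k$-invariant, by Theorem~\ref{thm:cartan} and \eqref{eq:invariants}. So it lifts to $Z$.

To prove \eqref{eq:split}, let $Z_i$ be the Moore--Postnikov stage with homotopy groups $\pi_lE$, $l\le i$. The $k$-invariant of $Z_i\to Z_{i-1}$ has degree $i+1$. By \eqref{eq:invariants}, we can check surjectivity on twisted cohomology by passing to double covers, which are $(n-1)$-connected, and using coefficients in $\FF_p$. Recall that for $l\ge q$, the reduced mod $p$ cohomology of $K(\ZZ/p,l)$ in degrees less than $l+q$ lies in degrees $l$ and $l+1$.

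Consequently, in degrees less than $a+q$, the fibre of $Z_{i_0-1}\to L$ has reduced cohomology only in degrees from $a+2$ to $a+n-1$. In total degree $i_0+1=a+n$, its Serre spectral sequence is therefore concentrated on the base. So the $k$-invariant of $Z_{i_0}$ comes from $L$, which gives $Z_{i_0}\simeq Z_{i_0-1}\times_LZ''$. Put $Z'_{i_0}=Z_{i_0-1}$.

Suppose that $Z_{i-1}\simeq Z'_{i-1}\times_LZ''$ for some $i$ with $i_0<i\le a+2n-5$. The projection to $Z'_{i-1}$ has fibre $K(\pi_{i_0}E,i_0)$, and $i_0+2\le i+1<i_0+n$. In total degree $i+1$, its Serre spectral sequence is again concentrated on the base. So the next $k$-invariant comes from $Z'_{i-1}$, and $Z_i\simeq Z'_i\times_LZ''$. This proves \eqref{eq:split} by induction.
\end{proof}

\begin{prop}\label{prop:evenlarge}
If $p$ is large for $d$, then $e_p(Y,d)\le\min\{m,\Lambda\}$.
\end{prop}

\begin{proof}
Divide the Moore--Postnikov tower of $Y[p,d]\to L$ into $m$ steps: one for each of the clusters $1,\dots,m-1$, and one for all the remaining clusters together. At most $\min\{m,\Lambda\}$ steps are non-trivial. Given a lift of $[p^s]$ through some of the steps, pull the next step back to $L$ along this lift. Lemma~\ref{lem:onep} applies to the resulting fibration, by case (ii) for the first $m-1$ steps and by case (i) for the last. So $[p^{s+1}]$ lifts one step further.
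\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for even $n$]
Take $N=\prod_pp^{e_p(Y,d)}$. Parts (i) and (ii) are Propositions~\ref{prop:evensmall} and~\ref{prop:evenlarge}. By Lemma~\ref{lem:primes}, the map $N\alpha\colon X\to L$ lifts to $Y$, and hence to $\BO(n)$. This is (iii).
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $n\ge3$ has either parity, and $N$ is an oriented multiplier for $(n,k)$. Every positive multiple of $N$ is then one as well. Moreover $N$ is an oriented multiplier for $(n,k')$ whenever $k'\le k$: take the product of the given manifold with a torus, and intersect a realising submanifold transversely with a slice.

\subsection{Dominating a complex by a small manifold}

The usual thickening of a complex doubles its dimension, which would lose a factor of two in Theorem~\ref{thm:main}. After stabilising and localising, much less room is needed.

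\begin{prop}\label{prop:thicken}
Let $Z$ be a finite connected complex of dimension at most $d$. Let $c\ge2$, put $D=d+c$, and suppose that $D<pc$. Then there are a closed connected stably parallelisable $D$-manifold $X$, a $\min\{c,\lfloor D/2\rfloor\}$-connected map $f\colon X\to Z$, and a $p$-local stable map $\sigma\colon Z_+\to X_+$ with $f\circ\sigma\simeq\id$.
\end{prop}

\begin{proof}
Let $E$ be the $D$-fold suspension of the Spanier--Whitehead dual of $Z_+$. It is a finite spectrum with cells in dimensions from $c$ to $D$. We first show that the counit $\epsilon\colon\Sigma^\infty\Omega^\infty E\to E$ has a $p$-local section.

The Goodwillie tower of $\Sigma^\infty\Omega^\infty E$ has first stage $E$ and layers $(E^{\wedge j})_{h\Sigma_j}$, and the map to its $j$-th stage is $(j+1)c$-connected \cite{Goodwillie,AK}. The projection from the $j$-th stage to the previous one is a pullback of the map $(E^{\wedge j})^{h\Sigma_j}\to(E^{\wedge j})^{t\Sigma_j}$ to the Tate spectrum \cite{Kuhn}. Locally at $p$ the Tate spectrum vanishes for $j<p$, so the identity of $E$ lifts to stage $p-1$. It then lifts to $\Sigma^\infty\Omega^\infty E$ because $D<pc$. As $E$ is finite, we get a map $s\colon E\to\Sigma^\infty\Omega^\infty E$ such that $\epsilon s$ is $p$-locally multiplication by an integer $u$ prime to $p$.

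Let $\eta\colon S^D\to Z_+\wedge E$ be the duality map. By the Pontryagin--Thom construction, $(\id\wedge s)\circ\eta$ is represented by a stably framed closed $D$-manifold $X$ with a map $(f,g)\colon X\to Z\times\Omega^\infty E$. The target has finite skeleta up to homotopy. By surgery below the middle dimension \cite[Proposition~4]{Kreck}, we may assume that $(f,g)$ is $\lfloor D/2\rfloor$-connected. Since $\Omega^\infty E$ is $(c-1)$-connected, $f$ has the stated connectivity.

Let $\hat g\colon\Sigma^\infty X_+\to E$ be the adjoint of $g$. By construction, the composite
\[
S^D\xrightarrow{[X]}X_+\xrightarrow{\ \Delta\ }X_+\wedge X_+\xrightarrow{f\wedge\hat g}Z_+\wedge E
\]
is $p$-locally $u\eta$. By Atiyah duality, $\Delta\circ[X]$ is a duality map. Hence the dual $\sigma'\colon Z_+\to X_+$ of $\hat g$ satisfies $f\sigma'\simeq u$. Put $\sigma=u^{-1}\sigma'$.
\end{proof}

The map $\sigma$ induces left inverses of $f^*$ on $p$-local complex $K$-theory and on rational cohomology. These are compatible with the Chern character, and the second preserves degrees.

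We obtain $K$-theory classes from submanifolds as follows. Let $\jmath\colon M\to X$ be an embedding whose normal bundle $\nu$ is oriented of rank $2m$, with Pontryagin classes the elementary symmetric functions of $y_1^2,\dots,y_m^2$. The signature symbol of $\nu$ \cite[\S6]{AS} is a $K$-theory class on its Thom space. Pulling it back to $X$ and adjusting the sign gives $\omega\in\KU^0(X)$ with
\begin{equation}\label{eq:signature}
\ch\omega=2^m\jmath_!(Q),\qquad Q=\prod_{i=1}^m\frac{\sinh y_i}{y_i}.
\end{equation}
Here $\jmath_!$ is the Umkehr map. If $\nu$ has odd rank, we use $\nu\oplus\underline\RR$ and get a class in $\KU^1(X)$. So, in either parity, if $M$ realises $N\alpha$ then
\begin{equation}\label{eq:leading}
\ch\omega=2^{\lceil n/2\rceil}N\alpha+\text{terms of degree greater than } n .
\end{equation}

\subsection{The stable obstruction}

Write $n=2h+\varepsilon$ with $h=\lfloor(n-1)/2\rfloor$ and $\varepsilon\in\{1,2\}$. The next argument reads off denominators of $\log(1+t)$, as in the classical computation of James numbers \cite{AT}.

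\begin{prop}\label{prop:linear}
Let $i_1,\dots,i_h\ge1$ and $d=\varepsilon+1+2(i_1+\dots+i_h)$. Suppose that $c\ge2$ satisfies $d+c<pc$ and $d+c\le n+k$. Then
\[
\nu_p\bigl(2^{\lceil n/2\rceil}N\bigr)\ge\nu_p(i_1\cdots i_h).
\]
\end{prop}

\begin{proof}
Let $Z$ be a finite $d$-skeleton of $K$, and take $X$, $f$ and $\sigma$ from Proposition~\ref{prop:thicken}. The class $Nf^*\iota$ is realisable. Applying $\sigma^*$ to \eqref{eq:leading} gives a class in $\KU^*(Z)_{(p)}$ whose Chern character is $2^{\lceil n/2\rceil}N\iota$ plus terms of higher degree. In degrees less than $d$, these terms are multiples of $\iota^2$.

Let $Z_0=S^\varepsilon\times\CP^{i_1}\times\dots\times\CP^{i_h}$, with cohomology generators $z,x_1,\dots,x_h$. It has dimension $d-1$, so the class $zx_1\cdots x_h$ is induced by a map $Z_0\to Z$. This class has square zero. Hence $2^{\lceil n/2\rceil}Nzx_1\cdots x_h$ is the Chern character of an element of $\KU^*(Z_0)_{(p)}$. Such Chern characters are the polynomials over $\ZZ_{(p)}$ in $z$ and the $t_l=e^{x_l}-1$. Substituting $x_l=\log(1+t_l)$, the coefficient of $zt_1^{i_1}\cdots t_h^{i_h}$ is $\pm2^{\lceil n/2\rceil}N/(i_1\cdots i_h)$. It must lie in $\ZZ_{(p)}$.
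\end{proof}

\subsection{The unstable obstruction}

For $n=2m$, the previous argument has only $h=m-1$ projective spaces at its disposal. With $m$ of them, the higher powers of $\iota$ survive, and in $K$-theory they could cancel the largest denominator. We show that for an embedded submanifold they do not.

\begin{prop}\label{prop:nonlinear}
Let $n=2m\ge4$. There is a constant $C$ such that $p^m$ divides $N$ whenever $p\ge C$ and $k\ge2mp+C\sqrt p$.
\end{prop}

\begin{proof}
Suppose not. Replacing $N$ by a multiple, we may assume that $\nu_p(N)=m-1$. Put $c=\lceil\sqrt{2np}\,\rceil$ and $D=n(p+2c)+c$. By choosing $C$ large we may assume that $p$ is odd and
\begin{equation}\label{eq:numerics}
p>m,\qquad D\le n+k,\qquad D<pc,\qquad c>n^2+2n,\qquad c(c-4n)\ge D .
\end{equation}

\emph{Step 1: the manifold.} Let $Z_0=(\CP^{p+2c})^m$, with generators $x_1,\dots,x_m$, and put $t_l=e^{x_l}-1$. Attach finitely many cells of dimension at most $c$ to $Z_0$, so that $x_1\cdots x_m\colon Z_0\to K$ extends to a $c$-connected map $\alpha_Z\colon Z\to K$. Take $X$, $f$ and $\sigma$ from Proposition~\ref{prop:thicken}, with $\dim X=D$, and let $\alpha=f^*\alpha_Z$. The map $\alpha\colon X\to K$ is $c$-connected. Hence, in degrees less than $c$,
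\begin{equation}\label{eq:lowdegree}
H^*(X;\ZZ)/\text{torsion}=\ZZ[\alpha].
\end{equation}
Here we use that the powers of $\iota$ are indivisible modulo torsion, as one sees on $\CP^\infty$.

The class in $\KU^0(Z_0)$ with Chern character $(t_1\cdots t_m)^{2c}$ comes from $Z_0/Z_0^{(c)}=Z/Z^{(c)}$. So it extends to $\zeta\in\KU^0(Z)$, with $\ch\zeta$ concentrated in degrees greater than $c$. In those degrees $Z$ and $Z_0$ have the same cohomology. On $Z_0$, the class $(t_1\cdots t_m)^{2c}$ is $(x_1\cdots x_m)^c$ times a class concentrated in degrees $\ge nc>c$. Therefore
\begin{equation}\label{eq:divisible}
\ch\zeta \text{ is divisible by } \alpha_Z^c \text{ in } H^*(Z;\QQ).
\end{equation}

\emph{Step 2: the normal bundle.} Let $\jmath\colon M\to X$ realise $U=N\alpha$, and let $\pont_1,\dots,\pont_m$ be the Pontryagin classes of its normal bundle. Since $M$ is embedded, the Euler class of this bundle is $\jmath^*U$. So $\pont_m=\jmath^*U^2$, and the self-intersection formula reads
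\begin{equation}\label{eq:selfint}
\jmath_!(b)\,\jmath_!(b')=U\,\jmath_!(bb').
\end{equation}
Let $a$ be an indeterminate of degree $n$. By \eqref{eq:lowdegree}, there is a unique graded ring homomorphism $\lambda$ from the polynomial ring $\QQ[\pont_1,\dots,\pont_m]$ to $\QQ[a]$ with $\jmath_!(\pont_l)=U\lambda(\pont_l)(\alpha)$ for all $l$. In particular $\lambda(\pont_m)=N^2a^2$. By \eqref{eq:lowdegree}, \eqref{eq:selfint} and induction on the number of factors,
\begin{equation}\label{eq:short}
\jmath_!(P)=U\lambda(P)(\alpha)\quad\text{for every monomial $P$ of degree less than } c-2n .
\end{equation}
This applies to $P=\pont_l^m$, whose degree is at most $n^2$. As $\jmath_!(P)$ is an integral class, $N\lambda(\pont_l)^m$ has integer coefficients. Since $\nu_p(N)<m$, it follows that $\lambda(\pont_l)\in\ZZ_{(p)}[a]$.

Now let $P$ be any monomial of degree at most $D$. Each $\pont_l$ has degree at most $2n$. So we can write $P=P_1\cdots P_v$, where each $P_i$ has degree less than $c-2n$, and all but the last have degree at least $c-4n$. By \eqref{eq:numerics}, $v-1\le c$. Equations \eqref{eq:selfint} and \eqref{eq:short} give $U^{v-1}\jmath_!(P)=U^v\lambda(P)(\alpha)$. Hence
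\begin{equation}\label{eq:long}
\alpha^c\bigl(\jmath_!(P)-U\lambda(P)(\alpha)\bigr)=0\quad\text{in } H^*(X;\QQ).
\end{equation}

\emph{Step 3: denominators.} With $Q$ as in \eqref{eq:signature}, define
\[
g(a)=Na\,\lambda(Q)=\sum_{r\ge1}g_ra^r,\qquad\text{so that } g_1=N .
\]
We claim that $g_r\in\ZZ_{(p)}$ for $r\le p$. The coefficient $g_r$ comes from the terms
\[
\prod_{i=1}^m\frac{y_i^{b_i-1}}{b_i!},\qquad b_i \text{ odd and positive},\qquad b_1+\dots+b_m=mr .
\]
Each $b_i$ is less than $p^2$, so the denominator has valuation $\sum_i\lfloor b_i/p\rfloor\le m$. Equality holds only if $r=p$ and every $b_i$ equals $p$. This exceptional term is $\pont_m^{(p-1)/2}/(p!)^m$. Its contribution to $g_p$ is $N^p/(p!)^m$, which has valuation $p(m-1)-m\ge0$. The other terms add up to a polynomial in the $\pont_l$ with coefficients in $p^{1-m}\ZZ_{(p)}$. Their contribution lies in $\ZZ_{(p)}$, because $\nu_p(N)=m-1$ and the $\lambda(\pont_l)$ are $p$-integral. This proves the claim.

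\emph{Step 4: the contradiction.} By \eqref{eq:signature}, \eqref{eq:divisible} and \eqref{eq:long},
\[
\ch(\omega\cdot f^*\zeta)=2^mf^*\bigl(g(\alpha_Z)\ch\zeta\bigr).
\]
Apply $\sigma^*$ and restrict to $Z_0$. We find that $g(x_1\cdots x_m)(t_1\cdots t_m)^{2c}$ is a polynomial in the $t_l$ over $\ZZ_{(p)}$. Its coefficient of $(t_1\cdots t_m)^{p+2c}$ is
\[
\sum_{r=1}^pg_r\gamma_r^m,\qquad\text{where $\gamma_r$ is the coefficient of $t^p$ in $\log(1+t)^r$}.
\]
We have $\gamma_1=1/p$. For $r\ge2$, only the terms $\pm t^i/i$ with $i<p$ contribute to $\gamma_r$, so $\gamma_r\in\ZZ_{(p)}$. By Step~3 it follows that $N/p^m\in\ZZ_{(p)}$, contradicting $\nu_p(N)=m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i) we may assume that $k\ge3n$. Let $a=\lfloor\log_p(k/3n)\rfloor$, and apply Proposition~\ref{prop:linear} with every $i_l=p^a$ and $c=d+1$. Then $d+c<2c\le pc$ and $d+c\le2np^a+3\le k$. So $\nu_p(N)\ge ha-n$, which gives (i).

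For (ii), first let $j\le h$ and let $p$ be odd. Take $i_1=\dots=i_j=p$ and the other $i_l$ equal to $1$, so that $d=n+1+jq$. Take $c=2j+n+2$. Then $d<(p-1)c$ and $d+c=2jp+2n+3$. So $p^j$ divides $N$ whenever $k\ge2jp+n+3$. The only remaining case is $j=m$ with $n$ even, which is Proposition~\ref{prop:nonlinear}.
\end{proof}

\section{An application: The growth of the multiplier}\label{sec:growth}

Let $\theta(x)=\sum_{p\le x}\log p$ be Chebyshev's function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=n+k$. Note that $\min\{m,\lfloor d/(2p-2)\rfloor\}$ is the number of $j\in\{1,\dots,m\}$ with $p\le1+d/2j$. So the multiplier $N$ of Theorem~\ref{thm:upper} satisfies
\[
\log N\le C\,\theta(Cd^{3/4})\log d+\sum_{j=1}^m\theta\Bigl(1+\frac d{2j}\Bigr).
\]
By Theorem~\ref{thm:lower}\,(ii), every oriented multiplier $N'$ satisfies
\[
\log N'\ge\sum_{j=1}^m\theta\Bigl(\frac{k-C\sqrt k}{2j}\Bigr)-m\,\theta(C).
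\]
Every multiplier is an oriented multiplier. We also have $\theta(x)=O(x)$, and $\theta(x+y)-\theta(x)\le(y+1)\log(x+y)$ for $x,y\ge1$. Hence the logarithms of both least multipliers are
\[
\sum_{j=1}^m\theta\Bigl(\frac k{2j}\Bigr)+O(k^{3/4}\log k).
\]
The prime number theorem, $\theta(x)\sim x$, completes the proof.
\end{proof}

Taking $\Loc=\Or_X$, we obtain a quantitative answer to Liu's question.

\begin{corollary}
For every $n\ge1$ there is a constant $C$ with the following property. For each $k\ge1$ there is a positive integer $N\le C^k$ such that $N$ times any class in $H_k(X;\ZZ)$ is realised by an oriented submanifold, for every closed $(n+k)$-manifold $X$, orientable or not.
\end{corollary}

\begin{remark}
The limit in Theorem~\ref{thm:main} is $\frac12$ in codimension $3$, $\frac34$ in codimensions $4$ and $5$, and $\frac{11}{12}$ in codimensions $6$ and $7$. It grows like $\frac12\log n$, in line with the rate $\frac12k\log k$ in Steenrod's problem. The lower bounds were proved using stably parallelisable manifolds and constant coefficients. The upper bounds, for odd $n$ and constant coefficients, produce submanifolds with trivial normal bundle. So on this scale, neither twisting the coefficients nor asking for a framing in odd codimension changes the answer.
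\end{remark}

We have not determined $N(n,k)$ exactly. For a fixed prime, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the least possible value of $\nu_p(N)$, over all multipliers $N$ for $(n,k)$, lies between two positive constant multiples of $\log k$ for large $k$. They do not identify the constant.

\begin{question}
For a fixed odd prime $p$, is this least value asymptotic to $\lfloor n/2\rfloor\log_pk$ as $k\to\infty$?
\end{question}

\end{document}
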